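\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\newcounter{sect}
\renewcommand{\theequation}{\arabic{sect}.\arabic{equation}}
\newcommand{\sect}[1]{\refstepcounter{sect}\setcounter{equation}{0}\bigskip\begin{center}{\sc \arabic{sect}. #1}\end{center}}
\newcommand{\st}[1]{\par\medskip{\sc #1.}}
\newcommand{\ex}[1]{\par\medskip{\it #1.}}
\newcommand{\qed}{\hfill$\blacksquare$\par\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\begin{center}
{\bf A FOURTH MOMENT THEOREM FOR FREENESS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that, in the presence of a trace, freeness is decided by a single mixed moment. Large matrix subalgebras in arbitrary position, each rotated by its own Haar unitary, are asymptotically free if and only if the commutators of these unitaries have small expected trace. The error in every mixed moment is linear in this trace. It follows that the free product is the only tracial universal product of states, associative or not, whose central limit law has fourth moment 2. In particular, the monotone hierarchy of Lenczewski and Sa\l{}apata has no tracial counterpart. We also characterize the invariance principle with $q$-Brownian limit by one moment of order eight, and we prove strong convergence under a norm version of the commutator condition. As an application, a deterministic bipartite unitary makes random local observables asymptotically free exactly when its operator entanglement diverges.
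\end{abstract}

\sect{Introduction}

This paper determines when a notion of independence can be close to freeness without being equal to it. Lenczewski and Sa\l{}apata [LS] constructed the $m$-{\it monotone products} of states, which lead from the monotone product to the free product. The $m$-th of them agrees with the free product on words of length at most $2m$, and differs from it on longer words. The hierarchy of freeness [L] behaves similarly. Thus no finite set of moments identifies the free product. The known characterizations, due to Speicher [S2] and Muraki [Mu], exclude these hierarchies by assuming associativity.

Most applications of free probability concern traces, and these hierarchies are not tracial. We prove that this cannot be avoided. Every universal product has a constant $\rho$ such that
\begin{equation}
\phi(aba^*b^*)=\rho\,\phi(aa^*)\phi(bb^*)
\end{equation}
for centered $a,b$ from two given algebras. If the product takes traces to traces, then $0\le\rho\le1$. The value $\rho=0$ forces the free product, and $\rho=1$ forces the tensor product (Theorem 6.1). Neither associativity nor symmetry is assumed. For instance, freeness is the only tracial independence whose central limit is the Wigner law.

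The reason is a theorem on random matrices. Let $\A_i\cong M_{n_i}(\C)$ be unital subalgebras of an algebra with a trace $\tau$. Nothing is assumed about their relative position. Let $u_i\in\A_i$ be independent Haar unitaries, and put
\begin{equation}
\varepsilon=\max_{i\ne j}\ \E\,\tau(u_iu_ju_i^*u_j^*).
\end{equation}
For centered contractions $a_l\in\A_{i_l}$ with $i_1\ne i_2\ne\ldots\ne i_L$ we prove that
\begin{equation}
\big|\E\,\tau\big((u_{i_1}a_1u_{i_1}^*)\cdots(u_{i_L}a_Lu_{i_L}^*)\big)\big|\le C_L\,\varepsilon ,
\end{equation}
where $C_L$ depends only on $L$ (Theorem 5.1). The order in $\varepsilon$ is optimal. As the $n_i$ tend to infinity, the condition $\varepsilon\to0$ is necessary and sufficient for asymptotic freeness. The theorem also covers randomly permuted commutative algebras, and it gives graph products when some of the algebras commute.

If the trace in (1.2) is replaced by a suitable operator norm, we obtain convergence of the norms of all polynomials (Theorem 8.3). Both parameters can be computed in the following basic case. Let $W$ be any unitary on $\C^n\otimes\C^{n'}$, with normalized operator Schmidt weights $\lambda_1\ge\lambda_2\ge\ldots$. Let $u,v$ be independent Haar unitaries and let $n,n'\to\infty$. Then
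\begin{equation}
u\otimes1\qquad\text{and}\qquad W(1\otimes v)W^*
\end{equation}
are asymptotically free if and only if $\lambda_1\to0$. They are strongly asymptotically free if $\lambda_1\log^2(nn')\to0$.

We also consider the invariance principle, in the form used in [LS], for tracial sequences which need not come from any product of states. We assume only invariance under order-preserving injections and a normalization of mean and variance. Then
\begin{equation}
\operatorname{Re}\tau(x_1x_2x_3x_4x_2x_1x_4x_3)\ \ge\ \tau(x_1x_2x_1x_2)^4,
\end{equation}
and equality holds if and only if the partial sums converge to a $q$-Brownian motion (Theorem 7.1).

When all $\A_i$ coincide, the asymptotic freeness in (1.3) is Voiculescu's theorem [V]. Algebras acting on legs of a fixed tensor product were treated in [CC]; see [NP] for locally invariant ensembles. The corresponding strong limits are due to [HT], [CM] and [CGH]. The theory of intrinsic freeness [BBH] gives sufficient conditions for general Gaussian matrices, but its covariance parameter grows with the multiplicities of the embeddings. In physics, (1.2) and (1.3) are out-of-time-order correlators. Those of higher order are studied as separate tests of freeness [DNHTP, VW], and the link between (1.2) and operator entanglement is known [SAZ]. Independence of finite order is also the subject of the recent preprint [D].

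Our title follows the fourth moment theorem for Wigner chaos [KNPS], in which freeness is a hypothesis. Inequality (1.5) is modelled on the four-cycle criterion for quasirandom graphs [CGW]. Lemma 4.2 is a form of Weingarten calculus [CS]. In Section 8 we represent Gaussian matrices on the low levels of a Fock space, as is done in [BKNPW]. Matrices of creation operators converging to Cuntz isometries appear in [Sh].

\sect{Products of states}

Throughout, $\M$ is a unital $C^*$-algebra with a faithful tracial state $\tau$. We write $\langle x,y\rangle=\tau(y^*x)$ and $\|x\|_2^2=\langle x,x\rangle$. An element is {\it centered} if its expectation is zero. The symbol $C_L$ denotes constants which depend only on $L$ and may change from line to line.

Let $\Gamma$ be a graph without loops on an index set $I$. A sequence $(i_1,\ldots,i_L)$ is {\it reduced} if between any two occurrences of an index $i$ there is an index which is neither equal nor adjacent to $i$. A word $a_1\cdots a_L$ with $a_l\in\A_{i_l}$ is then also called reduced.

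\st{Definition 2.1} Let $(\A_i,\phi_i)_{i\in I}$ be $C^*$-probability spaces. Take the free product of the $\A_i$, identify the units, and let adjacent algebras commute. The {\it graph product} $\tau_\Gamma$ is the state on this algebra which vanishes on all reduced words in centered elements [Ml, CF].\medskip

It is the free product if $\Gamma$ has no edges, and the tensor product if $\Gamma$ is complete. By centering letters and merging those which can be brought together, a word in contractions is rewritten as
\begin{equation}
a_1\cdots a_L=\tau_\Gamma(a_1\cdots a_L)1+\sum_k z_kw_k,\qquad \sum_k|z_k|\le C_L .
\end{equation}
Here the $w_k$ are reduced words of length at most $L$ in centered contractions.

For $\mathbf i=(i_1,\ldots,i_L)$, let $S(\mathbf i)$ be the set of permutations $\sigma$ with $i_{\sigma(l)}=i_l$ for all $l$. If the $\phi_i$ are traces, we define $\phi_\sigma(a_1,\ldots,a_L)$ as the product of the moments $\phi_{i_l}(a_la_{\sigma(l)}a_{\sigma^2(l)}\cdots)$, one for each cycle of $\sigma$.

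\st{Definition 2.2} A {\it universal product} assigns to every family $(\A_i,\phi_i)_{i\in I}$ of tracial $C^*$-probability spaces a state $\phi$ on the unitization of $\sqcup_{i\in I}\A_i$, the free product without identification of units. We require that $\phi$ extend the $\phi_i$ and that
\begin{equation}
\phi(a_1\cdots a_L)=\sum_{\sigma\in S(\mathbf i)}t(\mathbf i,\sigma)\,\phi_\sigma(a_1,\ldots,a_L)
\end{equation}
for $a_l\in\A_{i_l}$ and $i_1\ne i_2\ne\ldots\ne i_L$, with constants $t(\mathbf i,\sigma)$ independent of the family. The product is {\it tracial} if $\phi$ is always a trace.\medskip

Formula (2.2) is the universal calculation rule of [S2], with the variables allowed in any order inside the moments. We do not require associativity.

\ex{Example 2.1} The $m$-monotone products are universal. Graph products are universal and tracial, and so are their convex combinations and the $t$-free products of [BL].

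\sect{Combinatorics}

The main estimate concerns words in which every letter appears twice. Let $S$ be a finite graph, whose vertices we call letters. Its right-angled Artin group $G(S)$ is generated by the letters, subject to the commutation of adjacent ones.

For $s\in S$ let $G_s$ be a compact group of unitaries in $\M$, and assume that adjacent groups commute. Let $u_s\in G_s$ be independent and Haar distributed. The map
$$
\eta_s(x)=\E\,u_sxu_s^*=\E\,u_s^*xu_s
$$
is an orthogonal projection for $\langle\cdot,\cdot\rangle$, and it commutes with the adjoint. Hence, for $s\ne t$,
\begin{equation}
\E\,\tau(u_su_tu_s^*u_t^*)=\E\|\eta_s(u_t)\|_2^2=\E\|\eta_t(u_s)\|_2^2 .
\end{equation}
The second equality follows from the first by complex conjugation.

\st{Definition 3.1} A word in the letters and their inverses is {\it balanced} if each letter occurring in it occurs exactly twice, with opposite exponents. It is {\it simple} if no letter occurs twice, with either exponent.

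\st{Lemma 3.2} {\it Suppose that the number {\rm(3.1)} is at most $\varepsilon$ for all distinct non-adjacent $s,t$. If $w$ is a balanced word and $w\ne1$ in $G(S)$, then}
$$
|\E\,\tau(w(u))|\le\varepsilon .
$$

{\it Proof.} We use the same symbol for a word and its value at $(u_s)$. First let $v=t_1^{\pm1}\cdots t_r^{\pm1}$ be a simple word which omits $s$ and contains a letter not adjacent to $s$. We claim that
\begin{equation}
\E\|\eta_s(v)\|_2^2\le\varepsilon .
\end{equation}
The left side equals $\E\,\tau(u_svu_s^*v^*)$. Being real, it also equals $\E\,\tau(vu_sv^*u_s^*)$. The letters of $v$ are independent, so integrating them one at a time gives
$$
\E\|\eta_s(v)\|_2^2=\E\,\langle\eta_{t_1}\cdots\eta_{t_r}(u_s),u_s\rangle .
$$
The projections belonging to letters adjacent to $s$ fix $u_s$. They can therefore be deleted from both ends of the product. What remains begins with $\eta_t$ and ends with $\eta_{t'}$, where $t,t'$ are not adjacent to $s$ and may coincide. The scalar product is thus bounded by $\|\eta_{t'}(u_s)\|_2\|\eta_t(u_s)\|_2$. Now (3.1) and the Cauchy--Schwarz inequality give (3.2).

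The trace of $w$ depends only on its conjugacy class in $G(S)$. We may therefore assume that $w$ is a shortest balanced word in this class. Write $w$ on a circle. The two occurrences of a letter $s$ bound two open arcs. Each arc contains a letter not adjacent to $s$, since otherwise $s$ could be cancelled. So (3.2) applies to every simple arc.

An arc of minimal length, among the arcs of all letters, is simple. After a rotation we have $w=s^{\pm1}vs^{\mp1}w'$ with $v$ simple. There are two cases.

{\it Case 1.} The word $w'$ is simple. Integrating $u_s$, we get
$$
\E\,\tau(w)=\E\,\tau(\eta_s(v)w')=\E\,\tau(\eta_s(v)\eta_s(w')).
$$

{\it Case 2.} The word $w'$ is not simple. Then $w'=x\,t^{\pm1}v't^{\mp1}y$ with $v'$ simple. Neither $s$ nor $t$ occurs in $v,v',x,y$. Integrating $u_s$ and $u_t$, we get
$$
\E\,\tau(w)=\E\,\tau(\eta_s(v)\,x\,\eta_t(v')\,y),
$$
where $x$ and $y$ are unitary.

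In both cases the Cauchy--Schwarz inequality and (3.2) bound the result by $\varepsilon$.\qed

\sect{Lemmas on mixed moments}

We call a unital *-subalgebra $\A\subset\M$ {\it homogeneous} if it is isomorphic to $M_n(\C)$, or to $\C^n$ with the uniform trace, for some $n\ge2$. Put $d=\dim\A$. Let $\alpha$ be a Haar distributed automorphism of $\A$. Thus $\alpha$ is a random rotation in the first case and a random permutation in the second.

If $u$ is a Haar unitary of $\A$ and $e$ runs over an orthonormal basis of $\A$, then
\begin{equation}
\E\,u\otimes u^*=\frac1d\sum_e e\otimes e^* .
\end{equation}
This is checked on matrix units or on minimal projections. By Bessel's inequality,
\begin{equation}
\E|\tau(ux)|^2\le\|x\|_2^2/d\qquad(x\in\M),
\end{equation}
with equality for $x=1$.

Now let $\A_i$, $i\in I$, be homogeneous subalgebras of dimensions $d_i$. Take independent Haar unitaries $u_i\in\A_i$ and independent automorphisms $\alpha_i$ as above. For $i\ne j$ put
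$$
\varepsilon_{ij}=\E\,\tau(u_iu_ju_i^*u_j^*).
$$
By (3.1) and (4.2) we have $1/d_i\le\varepsilon_{ij}=\varepsilon_{ji}\le1$.

\st{Lemma 4.1} {\it Define $\rho_{ij}$ by}
\begin{equation}
1-\varepsilon_{ij}=(1-1/d_i)(1-1/d_j)(1-\rho_{ij}).
\end{equation}
{\it Then for all centered $a\in\A_i$ and $b\in\A_j$,}
$$
\E\,\tau\big(\alpha_i(a)\alpha_j(b)\alpha_i(a)^*\alpha_j(b)^*\big)=\rho_{ij}\|a\|_2^2\|b\|_2^2 .
$$

{\it Proof.} The automorphism group of $\A_i$ acts irreducibly on the centered elements. By Schur's lemma,
$$
\E\,\alpha_i(a)\otimes\alpha_i(a)^*=\frac{\|a\|_2^2}{d_i-1}\sum_e e\otimes e^*,
$$
where $e$ runs over an orthonormal basis of the centered elements. Hence the formula holds with some constant $\rho_{ij}$. Apply (4.1) to bases containing $1$. This gives
$$
d_id_j\varepsilon_{ij}=1+(d_i-1)+(d_j-1)+(d_i-1)(d_j-1)\rho_{ij},
$$
which is (4.3).\qed

The next lemma converts arbitrary mixed moments into balanced words.

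\st{Lemma 4.2} {\it Let $a_1,\ldots,a_r$ be centered contractions in a homogeneous algebra $\A$ of dimension $d\ge d_0(r)$. Let $v_1,\ldots,v_r$ be independent Haar unitaries of $\A$. Then}
\begin{equation}
\E\bigotimes_{l=1}^r\alpha(a_l)=\sum_{\gamma\in S_r}c_\gamma\ \E\bigotimes_{l=1}^r v_lv_{\gamma(l)}^*
\end{equation}
{\it with $|c_\gamma|\le C_r$ for all $\gamma$, and $|c_\gamma|\le C_r/d$ if $\gamma$ has a fixed point.}\medskip

{\it Proof.} Denote the left side by $Y$ and the expectation on the right by $D_\gamma$. Put $m_\sigma=\tau_\sigma(a_1,\ldots,a_r)$. Then $|m_\sigma|\le1$, and $m_\sigma=0$ if $\sigma$ has a fixed point.

{\it Case 1.} Let $\A=M_n(\C)$. Write $|\gamma|$ for $r$ minus the number of cycles of $\gamma$. Let $P_\gamma$ be the permutation operator on $(\C^n)^{\otimes r}$ with entries $P_\gamma(\mathbf j,\mathbf k)=\prod_l\delta_{k_l,j_{\gamma(l)}}$. The relation $\E\,v_{jk}\bar v_{j'k'}=\delta_{jj'}\delta_{kk'}/n$ gives $D_\gamma=n^{-|\gamma|}P_\gamma$. By Schur--Weyl duality, $Y=\sum_\gamma c_\gamma D_\gamma$ for some $c_\gamma$.

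With respect to the normalized trace we have
$$
\langle P_\gamma,P_\sigma\rangle=n^{-|\gamma^{-1}\sigma|},\qquad
\langle Y,P_\sigma\rangle=\langle a_1\otimes\cdots\otimes a_r,P_\sigma\rangle=n^{-|\sigma|}m_\sigma .
$$
Therefore
$$
m_\sigma=\sum_\gamma n^{|\sigma|-|\gamma|-|\gamma^{-1}\sigma|}\,c_\gamma .
$$
The exponents are even and non-positive. Write $\gamma\preceq\sigma$ if the exponent is zero. This is the usual geodesic partial order, and $\gamma\preceq\sigma$ implies that each cycle of $\gamma$ lies in a cycle of $\sigma$.

The matrix of the system differs from the zeta matrix of this order by at most $n^{-2}=1/d$ in each entry. For large $d$, M\"obius inversion gives
\begin{equation}
c_\gamma=\sum_{\sigma\preceq\gamma}\mu(\sigma,\gamma)m_\sigma+O_r(1/d).
\end{equation}
If $\gamma$ has a fixed point, then so does every $\sigma\preceq\gamma$, and the sum vanishes.

{\it Case 2.} Let $\A=\C^n$, and view tensors as functions of $\mathbf k\in\{1,\ldots,n\}^r$. Then $D_\gamma$ is the indicator of those $\mathbf k$ which are constant on the cycles of $\gamma$. Keep one permutation for each partition of $\{1,\ldots,r\}$, and order these permutations by refinement.

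The value $Y(\mathbf k)$ depends only on the partition $\sigma$ into the level sets of $\mathbf k$. Comparing sampling with and without replacement, we see that it equals $m_\sigma+O_r(1/n)$. Equation (4.4) says that this value is $\sum_{\gamma\preceq\sigma}c_\gamma$. M\"obius inversion again gives (4.5), and we conclude as before.\qed

\sect{Fourth moment theorem}

Let $(\A_i)_{i\in I}$ be a finite family of homogeneous subalgebras of $\M$. Let $\Gamma$ be a graph on $I$ such that adjacent algebras commute. The graph without edges is always allowed. Put
\begin{equation}
\varepsilon=\max\big(\{\varepsilon_{ij}:\ i\ne j\text{ non-adjacent}\}\cup\{1/d_i:\ i\in I\}\big).
\end{equation}
The number $1/d_i$ can be omitted unless $i$ is adjacent to all other indices.

\st{Theorem 5.1} {\it Let $a_l\in\A_{i_l}$ be contractions and let}
$$
\Delta=\tau\big(\alpha_{i_1}(a_1)\cdots\alpha_{i_L}(a_L)\big)-\tau_\Gamma(a_1\cdots a_L).
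$$
{\it Then $|\E\Delta|\le C_L\varepsilon$ and $\E|\Delta|^2\le C_L\varepsilon$.}\medskip

{\it Proof.} By (2.1) we may assume that the word is reduced and its letters are centered. Then $\tau_\Gamma(a_1\cdots a_L)=0$ and $|\Delta|\le1$. Since $\varepsilon\ge1/d_i$, we may also assume that all dimensions are large enough for Lemma 4.2 with $r\le2L$.

Apply that lemma to each algebra, and then apply the multilinear map $(x_1,\ldots,x_L)\mapsto\tau(x_1\cdots x_L)$. We obtain
\begin{equation}
\E\Delta=\sum_{\gamma\in S(\mathbf i)}c_\gamma\,\E\,\tau(w_\gamma),\qquad
w_\gamma=(v_1v_{\gamma(1)}^*)\cdots(v_Lv_{\gamma(L)}^*),
\end{equation}
where the $v_l\in\A_{i_l}$ are independent Haar unitaries. All coefficients are bounded by $C_L$. Those of permutations with a fixed point are bounded by $C_L\varepsilon$.

Define a graph $S$ on $\{1,\ldots,L\}$ as follows. Two letters $l\ne l'$ are adjacent if $i_l$ and $i_{l'}$ are adjacent in $\Gamma$, or if $i_l=i_{l'}$ and $\A_{i_l}$ is commutative. For non-adjacent letters the number (3.1) is $\varepsilon_{i_li_{l'}}$ if the indices differ. It is $1/d_i$ if both letters belong to the same matrix algebra $\A_i$. Thus the hypothesis of Lemma 3.2 holds.

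Each word $w_\gamma$ is balanced. The group $G(S)$ is the graph product over $\Gamma$ of free or free abelian groups, one for each index. If $\gamma$ has no fixed point, then the $l$-th bracket in $w_\gamma$ is a non-trivial element of the group with index $i_l$. Since $\mathbf i$ is reduced, the normal form theorem for graph products [G] shows that $w_\gamma\ne1$. By Lemma 3.2, $|\E\,\tau(w_\gamma)|\le\varepsilon$. This proves the first estimate.

For the second, put $x_l=\alpha_{i_l}(a_l)$ and write
$$
|\Delta|^2=\tau(x_1\cdots x_L)\,\tau(x_L^*\cdots x_1^*).
$$
The same expansion with $2L$ letters gives $\sum_\gamma c_\gamma\E[\tau(w'_\gamma)\tau(w''_\gamma)]$. Here $w'_\gamma$ consists of the first $L$ brackets and $w''_\gamma$ of the last $L$. Again it is enough to treat $\gamma$ without fixed points.

If $\gamma$ preserves $\{1,\ldots,L\}$, the two traces are independent and $|\E\,\tau(w'_\gamma)|\le\varepsilon$ as above. Otherwise some letter occurs exactly once in each of the two words. We integrate that letter first. By (4.2) and the Cauchy--Schwarz inequality, the result is at most $\max_i1/d_i\le\varepsilon$.\qed

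\st{Corollary 5.2} {\it Consider a sequence of such families, with $\Gamma$ fixed and all $d_i\to\infty$. The following are equivalent.}
\begin{enumerate}
\item {\it $\varepsilon_{ij}\to0$ for all non-adjacent $i\ne j$.}
\item {\it For all non-adjacent $i\ne j$, the fourth moment in Lemma {\rm4.1} tends to zero for one sequence of centered $a,b$ with $\|a\|_2=\|b\|_2=1$.}
\item {\it $\Delta\to0$ in probability for all words of fixed length in contractions.}
\end{enumerate}
{\it In particular, pairwise asymptotic freeness of the randomized algebras implies their mutual asymptotic freeness.}\medskip

{\it Proof.} Conditions 1 and 2 are equivalent by Lemma 4.1, and 1 implies 3 by Theorem 5.1. To derive 2 from 3, take centered unitaries.\qed

\ex{Example 5.1} If all $\A_i$ equal $M_n(\C)$, then $\varepsilon=n^{-2}$. More generally, let each $\A_i$ act on some legs of a tensor product, and let $D_{ij}$ be the total dimension of the legs shared by $\A_i$ and $\A_j$. Then $\varepsilon_{ij}=D_{ij}^{-2}$. This recovers [V] and [CC].

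\ex{Example 5.2} Let $\A_1$ be the diagonal of $M_n(\C)$ and let $\A_2=W\A_1W^*$ for a unitary $W$. Then $\varepsilon=n^{-1}\sum_{k,l}|W_{kl}|^4$. Randomly permuted diagonal matrices in the two bases are asymptotically free exactly when this number tends to zero. Compare [AF] and [ACDGM].

\ex{Example 5.3} Take the direct sum of the tensor product and the reduced free product of $\A_1$ and $\A_2$, with weights $t$ and $1-t$. Then $\varepsilon\to t$ as the dimensions grow, and every moment differs from its free value by a multiple of $t$. So the order in $\varepsilon$ cannot be improved.

Large dimensions are also needed. The two generating reflections of a finite dihedral group give copies of $\C^2$ which are free up to any prescribed order, but are not free.

\sect{Rigidity of the free product}

For a universal product and $i\ne j$, put $\rho_{ij}=t((i,j,i,j),(13)(24))$. By (2.2), this is the constant in (1.1).

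\st{Theorem 6.1} {\it For every tracial universal product we have $0\le\rho_{ij}=\rho_{ji}\le1$. Let $\Gamma$ be the graph of the pairs with $\rho_{ij}=1$. Let $\rho$ be the supremum of the remaining $\rho_{ij}$, or zero if there are none. Then}
\begin{equation}
|\phi(a_1\cdots a_L)-\tau_\Gamma(a_1\cdots a_L)|\le C_L\,\rho
\end{equation}
{\it for all tracial families and all contractions $a_l\in\A_{i_l}$. In particular, the product is the free product if all $\rho_{ij}$ vanish. It is a graph product if all $\rho_{ij}$ lie in $\{0,1\}$.}\medskip

{\it Proof.} Pass to the GNS representation of $\phi$. The $C^*$-algebras $\A_i$ act by bounded operators. The cyclic vector defines a trace on the $C^*$-algebra $\M$ they generate, and this trace is therefore faithful. The unit of each $\A_i$ is a projection of trace one, so it is the unit of $\M$. Formula (2.2) with $L=2$ now gives $\phi(ab)=\phi_i(a)\phi_j(b)$ for $i\ne j$.

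First let all $\A_i$ be $M_n(\C)$. By (2.2), the automorphisms $\alpha_i$ do not change any mixed moment. Hence $\rho_{ij}$ is the constant of Lemma 4.1, and (4.3) shows that $\varepsilon_{ij}\to\rho_{ij}$ as $n\to\infty$. This proves the first assertion.

For an arbitrary family and centered $a\in\A_i$, $b\in\A_j$, traciality gives
$$
\|ab-ba\|_2^2=2(1-\rho_{ij})\|a\|_2^2\|b\|_2^2 .
$$
So algebras adjacent in $\Gamma$ commute in $\M$. By (2.1), it suffices to prove (6.1) for reduced words in centered contractions. For such words, only permutations without fixed points contribute to (2.2).

Fix a reduced $\mathbf i$ and a permutation $\sigma\in S(\mathbf i)$ without fixed points. Take all algebras equal to $M_L(\C)\otimes M_n(\C)$, and put $a_l=e_{l,\sigma(l)}\otimes1$. These are centered contractions. We have $\phi_\gamma(a_1,\ldots,a_L)=0$ for $\gamma\ne\sigma$, and $\phi_\sigma(a_1,\ldots,a_L)\ge L^{-L}$. Apply Theorem 5.1 to the indices occurring in $\mathbf i$ and let $n\to\infty$. We get
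$$
|t(\mathbf i,\sigma)|\le L^LC_L\,\rho .
$$
Since the coefficients do not depend on the family, (2.2) now gives (6.1) in general.\qed

\st{Corollary 6.2} {\it Consider a tracial universal product indexed by $\mathbb N$ and invariant under order-preserving injections. Let $X_i\in\A_i$ be self-adjoint and identically distributed, with mean zero and variance one. Put $S_N=(X_1+\ldots+X_N)/\sqrt N$. The following are equivalent.}
\begin{enumerate}
\item {\it $\phi(S_N^4)\to2$.}
\item {\it $S_N$ converges in moments to the Wigner law.}
\item {\it The product is the free product.}
\end{enumerate}

{\it Proof.} All $\rho_{ij}$ have a common value $\rho_{12}$. By (2.2), a moment vanishes if some index occurs in it only once. Counting the remaining terms gives $\phi(S_N^4)\to2+\rho_{12}$. So 1 implies 3 by Theorem 6.1. The free central limit theorem shows that 3 implies 2, and 2 clearly implies 1.\qed

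\ex{Remark} The $m$-monotone products with $m\ge2$ have $\rho_{ij}=0$ by [LS, Corollary 4.3], so traciality cannot be dropped. Theorem 6.1 shows that a tracial hierarchy agreeing with the free product up to order $2m$ would be equal to it from $m=2$ on.

\ex{Remark} The tracial case of Speicher's classification follows at once. For an associative tracial product, take centered unitaries $a,b,c$ from three algebras. The two bracketings of $\phi(a(bc)a^*(bc)^*)=\phi((b^*ab)ca^*c^*)$ give $\rho_{12}=\rho_{12}^2$.

\sect{Invariance principle}

In this section $\tau$ is a tracial state on any unital *-algebra. Let $(x_i)_{i\in\mathbb N}$ be a {\it spreadable} sequence of self-adjoint elements. This means that its moments are invariant under order-preserving injections. We assume that
\begin{equation}
\tau(x_1x_2)=0,\qquad\tau(x_1^2)=\tau(x_1^2x_2^2)=1 .
\end{equation}
These conditions say that the averages of $x_i$ and $x_i^2$ tend to $0$ and $1$ in $\|\cdot\|_2$.

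For $f=\chi_{(s,t]}$ with $0\le s<t$, put $S_N(f)=N^{-1/2}\sum_{sN<i\le tN}x_i$. The sums converge to the $q$-{\it Brownian motion} of [BS] if
\begin{equation}
\lim_{N\to\infty}\tau(S_N(f_1)\cdots S_N(f_L))=\sum_\pi q^{{\rm cr}(\pi)}\prod_{\{k,l\}\in\pi}\langle f_k,f_l\rangle
\end{equation}
for all such $f_1,\ldots,f_L$. Here $\pi$ runs over pair partitions and ${\rm cr}(\pi)$ is the number of crossings. The case $q=0$ is free Brownian motion. Speicher's model with random signs [S1] is the standard source of such limits.

\st{Theorem 7.1} {\it Put}
$$
q=\tau(x_1x_2x_1x_2),\qquad c=\operatorname{Re}\tau(x_1x_2x_3x_4x_2x_1x_4x_3).
$$
{\it Then $q$ is real and $c\ge q^4$. Moreover, {\rm(7.2)} holds if and only if $c=q^4$. In particular, the sums converge to free Brownian motion if and only if $c=0$.}\medskip

{\it Proof.} Traciality shows that $q$ is real. The moments depend only on the relative order of the indices, so we may use rational indices. Put
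$$
\beta(x,y)=\operatorname{Re}\tau(xyx^*y^*).
$$
This function is symmetric, and it is unchanged when either argument is replaced by its adjoint. Note that $c=\beta(x_1x_2,x_3x_4)$.

Let $v$ be a word which omits $x_j$. Choose indices $j=j_1<j_2<\ldots$ in an interval containing no index of $v$. Put $g=x_{j_1}x_{j_2}$ and $y_n=n^{-1}\sum_{k\le n}x_{j_k}vx_{j_k}$. For real $\lambda$, spreadability gives
\begin{equation}
\lim_{n\to\infty}\|y_n-\lambda v\|_2^2=\beta(g,v)-2\lambda\beta(x_j,v)+\lambda^2\|v\|_2^2 .
\end{equation}
If this limit is zero, then
\begin{equation}
\tau(w\,x_jvx_j\,w')=\lambda\,\tau(wvw')
\end{equation}
for all words $w,w'$ omitting $x_j$. Indeed, if the $j_k$ are close enough to $j$, the left side equals $\tau(y_nw'w)$ for every $n$, and the Cauchy--Schwarz inequality applies. We abbreviate (7.4) as $x_jvx_j\sim\lambda v$.

Taking $v=1$ and $\lambda=1$, we get $x_j^2\sim1$ from (7.1). Hence $\|v\|_2=1$ whenever $v$ is a product of distinct letters.

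Let $k$ lie outside $[j_1,j_2]$, on either side, and put $b=\beta(g,x_k)$. For $v=x_k$ and $\lambda=q$, the limit (7.3) is $b-q^2$. With $k$ in the role of $j$, $v=g$ and $\lambda=b$, it is $c-b^2$. Therefore
$$
c\ge b^2\ge q^4 .
$$

Suppose that $c=q^4$. Then $b=q^2$ and both limits vanish. Thus
\begin{equation}
x_kx_jx_k\sim q\,x_j\quad(k\ne j),\qquad x_kgx_k\sim q^2g\quad(k\notin[j_1,j_2]).
\end{equation}
Now let $v$ be a product of $r$ distinct letters other than $x_j$. In $\tau(vgv^*g^*)$ and in $\tau(vx_jv^*x_j)$, remove the letters of $v$ by (7.5), starting from the innermost one. We get $\beta(g,v)=q^{2r}$ and $\beta(x_j,v)=q^r$. So (7.3) vanishes for $\lambda=q^r$, which means that
$$
x_jvx_j\sim q^rv .
$$

Consider a word in which each index occurs twice, with pair partition $\pi$. A pair at minimal distance encloses only distinct letters, one for each crossing of that pair. Removing such pairs successively, we find that the moment equals $q^{{\rm cr}(\pi)}$.

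A moment in which some index occurs only once vanishes, because that letter can be replaced by an average of small 2-norm. The other words of length $L$ involve fewer than $L/2$ distinct indices, and they do not contribute to the limit. This proves (7.2).

Conversely, take $f_k=\chi_{(k-1,k]}$ and replace $x_k$ by $S_N(f_k)$ in the moments defining $q$ and $c$. Since moments with a singleton vanish, their values do not change. The two pair partitions have one and four crossings. Hence, if (7.2) holds for some parameter, that parameter is $q$ and $c=q^4$.\qed

\ex{Example 7.1} Here the fourth moment is not enough. The equal mixture of a commuting and an anticommuting sequence of independent signs has $q=0$ and $c=1$.

\ex{Example 7.2} Consider a sequence of centered self-adjoint Gaussian matrices $X$ with arbitrary covariances, normalized by $\E X^2=1$. Let $x_i$ be independent copies of $X$ and let $\tau=\E\tr$. The moments are uniformly bounded by the noncommutative Khintchine inequality. Every limit point of the distributions is spreadable and satisfies (7.1). In it, the sums $S_N(\chi_{(k-1,k]})$ are distributed as the $x_k$. So the copies converge in moments to a $q_0$-Gaussian family if and only if $q\to q_0$ and $c\to q_0^4$. They converge to a free semicircular family if and only if $c\to0$.

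\sect{Gaussian operators and strong convergence}

We return to Section 5, now with $\M=M_N(\C)$ and all $\A_i\cong M_{n_i}(\C)$. The number $\varepsilon$ cannot control norms, since it hardly notices a small direct summand on which the algebras commute. We replace it by an operator norm. As before, $\eta_j(x)=\E\,u_jxu_j^*$.

\st{Definition 8.1} Let $\bar u_i\in M_{n_i}(\C)$ be the complex conjugate of $u_i$, and put
$$
\theta_{ij}=\big\|\E\,\eta_j(u_i)\otimes\bar u_i\big\| .
$$
Let $\theta$ be the maximum of $\theta_{ij}$ over all non-adjacent pairs, including $i=j$.\medskip

We have $\theta_{ii}=n_i^{-2}$. The formula $(x\otimes\bar a)\xi=x\xi a^*$ defines a *-representation on $L^2(\M,\tau)$. Evaluating at $\xi=1$ gives $\varepsilon_{ij}\le\theta_{ij}$, so $\varepsilon\le\theta$.

Choose a self-adjoint basis $(e_{ik})_k$ of $\A_i$ with $\tau(e_{ik}e_{il})=\delta_{kl}/n_i^2$. By (4.1), $\sum_ke_{ik}xe_{ik}=\eta_i(x)$. With independent standard Gaussian variables $g_{ik}$, the matrix
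$$
X_i=\sum_kg_{ik}e_{ik}
$$
is a GUE element of $\A_i$.

Let $\Hh_p$ be the space of $\C^N$-valued polynomials of degree at most $p$ in the $g_{ik}$, with the Gaussian $L^2$ norm. Put $b_{ik}=\partial/\partial g_{ik}$. These operators satisfy the canonical commutation relations, and multiplication by $g_{ik}$ is $b_{ik}+b_{ik}^*$. The number operator $\sum b_{ik}^*b_{ik}$ is bounded by $p$ on $\Hh_p$. Multiplication by $X_i$ equals $c_i+c_i^*$, where
$$
c_i=\sum_ke_{ik}\otimes b_{ik}^* .
$$

\st{Lemma 8.2} {\it We have $\theta_{ij}=\theta_{ji}$ and}
$$
\|(c_i^*c_j-\delta_{ij})\xi\|\le p\sqrt{\theta_{ij}}\,\|\xi\|\qquad(\xi\in\Hh_p).
$$
{\it If $i$ and $j$ are adjacent, then $c_i$ commutes with $c_j$ and $c_j^*$.}\medskip

{\it Proof.} The last assertion is clear. The commutation relations give
$$
c_i^*c_j-\delta_{ij}=\sum_{k,l}e_{ik}e_{jl}\otimes b_{jl}^*b_{ik},
$$
and this operator preserves $\Hh_p$. Let $T_{ij}$ be the block matrix with entry $e_{ik}e_{jl}$ in row $l$ and column $k$. For $\xi,\zeta\in\Hh_p$,
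$$
|\langle(c_i^*c_j-\delta_{ij})\xi,\zeta\rangle|
\le\|T_{ij}\|\Big(\sum_k\|b_{ik}\xi\|^2\Big)^{1/2}\Big(\sum_l\|b_{jl}\zeta\|^2\Big)^{1/2}
\le p\|T_{ij}\|\,\|\xi\|\|\zeta\| .
$$

The matrix $T_{ij}^*T_{ij}$ has entries $\eta_j(e_{ik'}^*e_{ik})$. Its norm is unchanged by a unitary change of the basis $(e_{ik})_k$. In the basis $e_{rs}/\sqrt{n_i}$, formed from matrix units of $\A_i$, it becomes a direct sum of $n_i$ copies of
$$
\frac1{n_i}\sum_{r,s}\eta_j(e_{rs})\otimes e_{rs}=\E\,\eta_j(u_i)\otimes\bar u_i .
$$
Thus $\|T_{ij}\|^2=\theta_{ij}$. The symmetry follows from $T_{ji}=T_{ij}^*$.\qed

We now describe the limit. Let $P_\Gamma$ be the monoid generated by $I$, with adjacent generators commuting. On $\ell^2(P_\Gamma)$ define $\ell_i\delta_w=\delta_{iw}$ and $s_i=\ell_i+\ell_i^*$. A reduced product of non-constant monic Chebyshev polynomials of the second kind in the $s_i$ sends the vacuum $\delta_e$ to the corresponding basis vector $\delta_w$, $w\ne e$. Hence the vacuum is cyclic, and the vacuum state is the graph product of Wigner laws. It is a trace, and so it is faithful on $C^*(s_i:i\in I)$.

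We use the following theorem of Crisp and Laca [CL, Theorem 24]. Let $v_i$ be isometries such that $v_i$ commutes with $v_j$ and $v_j^*$ for adjacent $i,j$, and $v_i^*v_j=0$ for non-adjacent $i\ne j$. Then $\ell_i\mapsto v_i$ extends to a *-homomorphism of $C^*(\ell_i:i\in I)$.

\st{Theorem 8.3} {\it Consider a sequence of families $\A_i\subset M_N(\C)$ as above, with $\Gamma$ fixed and $\theta\log^2N\to0$. Then for every noncommutative polynomial $P$,}
$$
\tau(P(X))\to\langle P(s)\delta_e,\delta_e\rangle\qquad\text{\it and}\qquad\|P(X)\|\to\|P(s)\|
$$
{\it in probability. In the same sense, the Haar unitaries $u_i$ converge to the generators of the reduced $C^*$-algebra of $G(\Gamma)$.}\medskip

{\it Proof.} The families $(X_i)$ and $(\alpha_i(X_i))$ have the same law, and the norms $\|X_i\|$ are bounded in probability. Apply Theorem 5.1 conditionally on the $X_i$. Together with Wigner's theorem, this gives convergence of traces. By faithfulness of the limit trace, $\|P(X)\|\ge\|P(s)\|-o(1)$ in probability.

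For the upper bound we replace $P$ by $P^*P$, so that $P$ is self-adjoint. Let $D$ be its degree. Choose integers $r$, depending on the family, with
$$
r/\log N\to\infty,\qquad r\sqrt\theta\to0 .
$$
Let $K$ be the norm of multiplication by $P(X)$, restricted to $\Hh_{Dr}$. We claim that $\limsup K\le\|P(s)\|$.

Fix a free ultrafilter and form the ultraproduct of the $\C^N$-valued Gaussian $L^2$ spaces. Let $\mathcal K$ be the closure of the classes of bounded sequences $\xi\in\Hh_p$ with $p=O(r)$. By Lemma 8.2, the operators $c_i$ and $c_i^*$ have norm at most $1+o(1)$ on such sequences. They also preserve the condition $p=O(r)$. So they induce mutually adjoint operators $v_i$ and $v_i^*$ on $\mathcal K$.

Since $r\sqrt\theta\to0$, Lemma 8.2 shows that the $v_i$ are isometries satisfying the relations of Crisp and Laca. Therefore $\|P(v+v^*)\|\le\|P(s)\|$. Apply this to unit vectors at which $K$ is attained. As the ultrafilter was arbitrary, the claim follows.

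Let $\xi_1,\ldots,\xi_N$ be an orthonormal basis of $\Hh_0=\C^N$. Each application of $P(X)$ raises the degree by at most $D$. Hence
$$
\E\|P(X)\|^{2r}\le\E\operatorname{Tr}P(X)^{2r}=\sum_{k=1}^N\|P(X)^r\xi_k\|^2\le NK^{2r}.
$$
Since $N^{1/r}\to1$, Markov's inequality gives the upper bound.

For the unitaries we use the coupling of Collins and Male [CM]. Let $F$ be the distribution function of the Wigner law, and put $f=\exp(2\pi\mathrm iF)$. Give $u_i$ and $X_i$ the same Haar distributed eigenbasis. Match the eigenvalues of $X_i$ with the eigenangles of $u_i$ in increasing order. Both empirical distribution functions converge uniformly in probability, so $\|u_i-f(X_i)\|\to0$ in probability.

The convergence already proved extends to the continuous function $f$ by polynomial approximation. Finally, the $f(s_i)$ have the *-distribution of the generators of $G(\Gamma)$ with respect to a faithful trace. They therefore generate its reduced $C^*$-algebra.\qed

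In Example 5.1 we have $\theta_{ij}=D_{ij}^{-2}$. So Theorem 8.3 contains the strong convergence in probability of GUE matrices [HT] and of tensor GUE models [CGH]. The next case has no common tensor structure.

Let $W$ be a unitary on $\C^n\otimes\C^{n'}$. Write its Schmidt decomposition as
$$
W=\sum_k\sqrt{\lambda_k}\,y_k\otimes z_k,\qquad\lambda_1\ge\lambda_2\ge\ldots\ge0,\qquad\sum_k\lambda_k=1,
$$
where $(y_k)$ and $(z_k)$ are orthonormal for the normalized traces.

\st{Corollary 8.4} {\it For $\A_1=M_n(\C)\otimes1$ and $\A_2=W(1\otimes M_{n'}(\C))W^*$, with no edge between them,}
$$
\varepsilon=\sum_k\lambda_k^2,\qquad\theta=\lambda_1 .
$$
{\it As $n,n'\to\infty$, the randomly rotated algebras are asymptotically free if and only if $\lambda_1\to0$. If $\lambda_1\log^2(nn')\to0$, their GUE elements converge strongly to free semicircular variables, and their Haar unitaries converge strongly to free Haar unitaries.}\medskip

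{\it Proof.} Write $u_2=W(1\otimes v)W^*$. The map $\eta_1$ is the normalized partial trace, so
$$
\eta_1(u_2)=1\otimes\sum_k\lambda_kz_kvz_k^* .
$$
By (3.1), $\varepsilon=\sum_{k,l}\lambda_k\lambda_l|\tr(z_k^*z_l)|^2=\sum_k\lambda_k^2$, in agreement with [SAZ].

The operator $\E\,v\otimes\bar v$ is the projection onto the maximally entangled unit vector $\Omega$. The vectors $(z_k\otimes1)\Omega$ are orthonormal. Hence the non-zero eigenvalues of $\E\,\eta_1(u_2)\otimes\bar v$ are the $\lambda_k$, and $\theta_{21}=\lambda_1$. There are at most $\min(n,n')^2$ non-zero weights, so $\lambda_1$ is at least $\theta_{11}$ and $\theta_{22}$.

Since $\lambda_1^2\le\varepsilon\le\lambda_1$, the assertions follow from Corollary 5.2 and Theorem 8.3.\qed

\begin{center}{\sc Bibliography}\end{center}
{\small\parindent=0pt\parskip=3pt

[ACDGM] B.~Au, G.~C\'ebron, A.~Dahlqvist, F.~Gabriel, C.~Male, Freeness over the diagonal for large random matrices, {\it Ann. Probab.} {\bf 49} (2021), 157--179.

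[AF] G.~Anderson, B.~Farrell, Asymptotically liberating sequences of random unitary matrices, {\it Adv. Math.} {\bf 255} (2014), 381--413.

[BBH] A.~Bandeira, M.~Boedihardjo, R.~van Handel, Matrix concentration inequalities and free probability, {\it Invent. Math.} {\bf 234} (2023), 419--487.

[BKNPW] A.~Bandeira, D.~Kunisky, P.~Nizi\'c-Nikolac, L.~Pesenti, R.~Wang, Matrix concentration and equivalent operators on Fock spaces, arXiv:2610.01982.

[BL] F.~Benaych-Georges, T.~L\'evy, A continuous semigroup of notions of independence between the classical and the free one, {\it Ann. Probab.} {\bf 39} (2011), 904--938.

[BS] M.~Bo\.zejko, R.~Speicher, An example of a generalized Brownian motion, {\it Commun. Math. Phys.} {\bf 137} (1991), 519--531.

[CC] I.~Charlesworth, B.~Collins, Matrix models for $\varepsilon$-free independence, {\it Arch. Math.} {\bf 116} (2021), 585--600.

[CF] M.~Caspers, P.~Fima, Graph products of operator algebras, {\it J. Noncommut. Geom.} {\bf 11} (2017), 367--411.

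[CGH] C.-F.~Chen, J.~Garza-Vargas, R.~van Handel, A new approach to strong convergence II. The classical ensembles, arXiv:2412.00593.

[CGW] F.~Chung, R.~Graham, R.~Wilson, Quasi-random graphs, {\it Combinatorica} {\bf 9} (1989), 345--362.

[CL] J.~Crisp, M.~Laca, On the Toeplitz algebras of right-angled and finite-type Artin groups, {\it J. Aust. Math. Soc.} {\bf 72} (2002), 223--245.

[CM] B.~Collins, C.~Male, The strong asymptotic freeness of Haar and deterministic matrices, {\it Ann. Sci. \'Ec. Norm. Sup\'er.} {\bf 47} (2014), 147--163.

[CS] B.~Collins, P.~\'Sniady, Integration with respect to the Haar measure on unitary, orthogonal and symplectic group, {\it Commun. Math. Phys.} {\bf 264} (2006), 773--795.

[D] E.~Davis, Finite-order independence: stability, lifting, and strong convergence, arXiv:2611.41877.

[DNHTP] N.~Dowling, J.~De Nardis, M.~Heinrich, X.~Turkeshi, S.~Pappalardi, Free independence and unitary design from random matrix product unitaries, arXiv:2508.00051.

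[G] E.~Green, {\it Graph Products of Groups}, Ph.D. thesis, University of Leeds, 1990.

[HT] U.~Haagerup, S.~Thorbj\o rnsen, A new application of random matrices: ${\rm Ext}(C^*_{\rm red}(F_2))$ is not a group, {\it Ann. of Math.} {\bf 162} (2005), 711--775.

[KNPS] T.~Kemp, I.~Nourdin, G.~Peccati, R.~Speicher, Wigner chaos and the fourth moment, {\it Ann. Probab.} {\bf 40} (2012), 1577--1635.

[L] R.~Lenczewski, Unification of independence in quantum probability, {\it Inf. Dim. Anal. Quant. Prob. Rel. Topics} {\bf 1} (1998), 383--405.

[LS] R.~Lenczewski, R.~Sa\l{}apata, Discrete interpolation between monotone probability and free probability, arXiv:math/0502570.

[Ml] W.~M\l{}otkowski, $\Lambda$-free probability, {\it Inf. Dim. Anal. Quant. Prob. Rel. Topics} {\bf 7} (2004), 27--41.

[Mu] N.~Muraki, The five independences as natural products, {\it Inf. Dim. Anal. Quant. Prob. Rel. Topics} {\bf 6} (2003), 337--371.

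[NP] I.~Nechita, S.-J.~Park, Tensor free probability theory: asymptotic tensor freeness and central limit theorem, arXiv:2504.01782.

[S1] R.~Speicher, A non-commutative central limit theorem, {\it Math. Z.} {\bf 209} (1992), 55--66.

[S2] R.~Speicher, On universal products, {\it Fields Inst. Commun.} {\bf 12} (1997), 257--266.

[SAZ] G.~Styliaris, N.~Anand, P.~Zanardi, Information scrambling over bipartitions: equilibration, entropy production, and typicality, {\it Phys. Rev. Lett.} {\bf 126} (2021), 030601.

[Sh] D.~Shlyakhtenko, Failure of strong convergence of matrices with fermionic entries, arXiv:2606.28648.

[V] D.~Voiculescu, Limit laws for random matrices and free products, {\it Invent. Math.} {\bf 104} (1991), 201--220.

[VW] S.~Vardhan, J.~Wang, Free mutual information and higher-point OTOCs, arXiv:2509.13406.
\par}
\end{document}
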